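\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue asymptotics for oblique transmission conditions]
{Uniform eigenvalue asymptotics and optimal regularity for Schr\"odinger operators with oblique transmission conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian in $\dR^2$ with oblique transmission conditions of strength $\alpha<0$ on a closed curve $\Sigma$ has infinitely many negative eigenvalues $\lambda_n(\alpha)$. For smooth $\Sigma$ and fixed $n$, Behrndt, Holzmann, and Stenzel proved that $\lambda_n(\alpha)=-4/\alpha^2+\cO(1)$ as $\alpha\to0^-$. We define the operator for every chord-arc curve and show that this formula holds for all $n$ if and only if $\Sigma$ has square integrable curvature. Its leading term is correct for all $n$ if and only if $\Sigma$ is asymptotically smooth. For square integrable curvature we identify the $\cO(1)$-term, as a special case of an expansion that is uniform in $n$ and also covers $n\to\infty$ at fixed $\alpha$. A Weyl law is proved for all chord-arc curves. For smooth curves we obtain sharper remainders, which show that the discrete spectrum determines $\alpha$, the length, and the bending energy of $\Sigma$.
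\end{abstract}

\maketitle

\section{Introduction}

Interactions concentrated on a curve are described in quantum mechanics by transmission conditions for the Laplacian, the standard examples being $\delta$ and $\delta'$-interactions. Let $\Sigma\subseteq\dR^2$ be a smooth Jordan curve with interior $\Omega_+$, exterior $\Omega_-$, and outer unit normal $(\nu_1,\nu_2)$, and write $f_\pm=f\upharpoonright\Omega_\pm$. Behrndt, Holzmann, and Stenzel \cite{BHS} introduced the \emph{oblique} transmission conditions
\begin{equation}\label{OTC}
(\nu_1+i\nu_2)(f_+-f_-)=-\alpha(\partial_{\bar z}f_++\partial_{\bar z}f_-),\qquad
\partial_{\bar z}f_+=\partial_{\bar z}f_-\quad\text{on }\Sigma,
\end{equation}
where $\alpha\in\dR$ and $\partial_{\bar z}=\frac12(\partial_1+i\partial_2)$, and obtained the corresponding operator $T_\alpha$ as a non-relativistic limit of Dirac operators. Their main result \cite[Theorem~1.1]{BHS} gives self-adjointness, the essential spectrum, a Birman-Schwinger principle, and a resolvent formula. For $\alpha<0$ it also states that the discrete spectrum is a sequence $0>\lambda_1(\alpha)\geq\lambda_2(\alpha)\geq\dots$ tending to $-\infty$, and that for fixed $n$
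\begin{equation}\label{BHSlaw}
\lambda_n(\alpha)=-\frac4{\alpha^2}+\cO(1),\qquad\alpha\to0^-,
\end{equation}
with a remainder that depends on $n$.

Benhellal, Camarasa, and Pankrashkin \cite{BCP} extended the qualitative statements to Lipschitz curves. In place of \eqref{BHSlaw} they proved bounds $-B\leq\alpha^2\lambda_n(\alpha)\leq-A<0$ for small $|\alpha|$, and they found curves for which $\alpha^2\lambda_1(\alpha)$ does not tend to $-4$. For piecewise $C^3$-curves with corners the limits of $\alpha^2\lambda_n(\alpha)$ were determined by Benhellal, K\"orner, and Pankrashkin \cite{BKP}. All these asymptotic results concern a fixed index $n$, and they are derived from strong coupling results for $\delta$-interactions, such as the theorem of Exner and Yoshitomi \cite{EY} for $C^4$-curves. In this paper we determine exactly for which curves \eqref{BHSlaw} holds, and we replace it by a formula that is uniform in $n$.

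To state the results, let $\Sigma$ be a rectifiable Jordan curve of length $L$ with $L$-periodic arc length parametrization $\zeta:\dR\to\dR^2$. We always assume that $\Sigma$ is a \emph{chord-arc curve}, that is, for some $c_\Sigma\in(0,1)$
\begin{equation}\label{chordarc}
|\zeta(s)-\zeta(t)|\geq c_\Sigma|s-t|,\qquad|s-t|\leq L/2.
\end{equation}
This class contains all Lipschitz curves and also curves with spiral points. Following Pommerenke \cite{P}, we call $\Sigma$ \emph{asymptotically smooth} if $|\zeta(s)-\zeta(t)|/|s-t|\to1$ uniformly as $|s-t|\to0$; every $C^1$-curve has this property. We say that $\Sigma$ is \emph{of class $H^2$}, or has square integrable curvature, if $\zeta\in H^2_{\rm loc}(\dR)^2$.

The trace $\gamma_D:H^1(\dR^2)\to L^2(\Sigma)$ is bounded for every chord-arc curve (see Proposition~\ref{PropBasic}), and we define
\begin{equation}\label{DefT}
\begin{split}
\dom T_\alpha&=\big\{f\in L^2(\dR^2)\,\big|\,\partial_{\bar z}f=g+\alpha(\gamma_Dg)\delta_\Sigma\text{ for some }g\in H^1(\dR^2)\big\},\\
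T_\alpha f&=-4\partial_zg.
\end{split}
\end{equation}
Here derivatives are distributional on $\dR^2$, and $\varphi\delta_\Sigma$ is the measure with density $\varphi$ with respect to arc length. Off the null set $\Sigma$ one has $g=\partial_{\bar z}f$ and $T_\alpha f=-\Delta f$; in particular, $g$ is unique. The condition in \eqref{DefT} is the distributional form of \eqref{OTC}. For smooth and for Lipschitz curves $T_\alpha$ is the operator of \cite{BHS} and \cite{BCP}, respectively, because the resolvent in Theorem~\ref{ThmMain}~(iv) is the one in \cite[Theorem~1.1]{BHS} and \cite[Theorem~2]{BCP}.

The eigenvalues will be compared with the numbers
\begin{equation}\label{DefLambda}
\Lambda_n(\alpha)=-\frac2{\alpha^2}(1+p_n),\qquad p_n=\sqrt{1+\alpha^2\omega_n^2},\qquad\omega_n=\frac{2\pi}L\Big\lfloor\frac n2\Big\rfloor.
\end{equation}
A limit ``as $\Lambda_n(\alpha)\to-\infty$'' is meant jointly in $(n,\alpha)\in\dN\times(-\infty,0)$: the error is bounded by a function of $\Lambda_n(\alpha)$ that depends only on $\Sigma$ and tends to zero. Since $|\Lambda_n(\alpha)|\geq\max\{4/\alpha^2,2\omega_n/|\alpha|\}$, this includes the limit $\alpha\to0^-$ uniformly in $n\in\dN$, and the limit $n\to\infty$ uniformly for bounded $\alpha$. If $\Sigma$ is of class $H^2$, we put
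\begin{equation}\label{Defv}
\kappa=|\zeta''|,\qquad v=\frac{\kappa^2}4,\qquad v_0=\frac1{4L}\int_0^L\kappa^2\,ds,
\end{equation}
and we denote by $E_1\leq E_2\leq\dots$ the eigenvalues of the Hill operator $-\frac{d^2}{ds^2}-v$ on $\dT=\dR/L\dZ$. As $v\in L^1(\dT)$, this operator is defined by the closed semibounded form $\mathfrak h[u]=\int_\dT(|u'|^2-v|u|^2)\,ds$ on $H^1(\dT)$. Our main result is the following.

\begin{theorem}\label{ThmMain}
Let $\Sigma$ be a chord-arc curve and $\alpha\in\dR$. Then $T_\alpha$ is self-adjoint in $L^2(\dR^2)$, $\sigma_{\rm ess}(T_\alpha)=[0,\infty)$, and $T_\alpha\geq0$ for $\alpha\geq0$. For $\alpha<0$ the discrete eigenvalues, repeated according to multiplicity, form a sequence $0>\lambda_1(\alpha)\geq\lambda_2(\alpha)\geq\dots$ tending to $-\infty$. Moreover:
\begin{enumerate}
\item[(i)] For each $\varepsilon>0$ one has $\lambda_n(\alpha)/\Lambda_n(\alpha)\to1$ as $n\to\infty$, uniformly for $\varepsilon/n\leq|\alpha|\leq1/\varepsilon$. In particular, for fixed $\alpha<0$
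\[
\lambda_n(\alpha)=-\frac{2\pi n}{|\alpha|L}+o(n),\qquad n\to\infty.
\]
For fixed $n$ all limit points of $\alpha^2\lambda_n(\alpha)$ as $\alpha\to0^-$ lie in $[-4,-4c_\Sigma^2]$.

\item[(ii)] If $\Sigma$ is asymptotically smooth, then $\lambda_n(\alpha)/\Lambda_n(\alpha)\to1$ as $\Lambda_n(\alpha)\to-\infty$. In particular, $\alpha^2\lambda_n(\alpha)\to-4$ as $\alpha\to0^-$ for each $n$. If $\Sigma$ is not asymptotically smooth, then $\limsup_{\alpha\to0^-}\alpha^2\lambda_1(\alpha)>-4$.

\item[(iii)] If $\Sigma$ is of class $H^2$, then the sequence $E_n-\omega_n^2$ is bounded and
\begin{equation}\label{MainFormula}
\lambda_n(\alpha)=\Lambda_n(\alpha)-\frac1{p_n}\left(E_n-\omega_n^2+v_0\frac{(p_n-1)(p_n+11)}{(p_n+1)^2}+o(1)\right)
\end{equation}
as $\Lambda_n(\alpha)\to-\infty$. In particular, for each $n$
\[
\lambda_n(\alpha)=-\frac4{\alpha^2}-E_n+o(1),\qquad\alpha\to0^-.
\]
If $\Sigma$ is not of class $H^2$, then $\lambda_1(\alpha)+4/\alpha^2\to+\infty$ as $\alpha\to0^-$.

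\item[(iv)] Let $\alpha\in\dR$, $\lambda\in\dC\setminus[0,\infty)$, and let $S(\lambda)$ and $\Psi_\lambda$ be given by \eqref{DefOps}. Then $\Psi_\lambda$ maps $\ker(I-\alpha\lambda S(\lambda))$ bijectively onto $\ker(T_\alpha-\lambda)$. If these spaces are trivial, then $I-\alpha\lambda S(\lambda)$ has a bounded inverse and
\[
(T_\alpha-\lambda)^{-1}=(-\Delta-\lambda)^{-1}+\alpha\Psi_\lambda\big(I-\alpha\lambda S(\lambda)\big)^{-1}\Psi_{\bar\lambda}^*.
\]
\end{enumerate}
\end{theorem}

Thus \eqref{BHSlaw} holds for all $n$ if and only if $\Sigma$ is of class $H^2$, and its leading term is correct for all $n$ if and only if $\Sigma$ is asymptotically smooth. The converse statements in (ii) and (iii) concern the first eigenvalue, and one should not expect them for every index: on piecewise smooth curves with corners $\alpha^2\lambda_n(\alpha)\to-4$ for all but finitely many $n$ \cite{BKP}. The qualitative assertions and item~(iv) are new only for curves that are not Lipschitz. The main content of the theorem lies in (i)--(iii), where the Weyl law and \eqref{MainFormula} go beyond \cite{BHS,BCP,BKP} also for $C^\infty$-curves.

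In the smooth setting of \cite{BHS} the remainder can be made explicit in both limiting regimes. This leads to an inverse spectral result.

\begin{theorem}\label{ThmSmooth}
Let $\Sigma$ be of class $C^\infty$. For fixed $n$ one has
\begin{equation}\label{SmoothWeak}
\lambda_n(\alpha)=-\frac4{\alpha^2}-E_n+\cO(\alpha^2),\qquad\alpha\to0^-,
\end{equation}
and for fixed $\alpha<0$ one has
\begin{equation}\label{SmoothHigh}
\lambda_n(\alpha)=-\frac{2\omega_n}{|\alpha|}-\frac2{\alpha^2}-\frac1{|\alpha|^3\omega_n}-\frac{8v_0}{\alpha^2\omega_n^2}+\cO(n^{-3}),\qquad n\to\infty.
\end{equation}
Hence the sequence $(\lambda_n(\alpha))_{n\in\dN}$ determines $\alpha$, $L$, and $\int_0^L\kappa^2ds$. If it coincides with the eigenvalue sequence of a circle with some negative coupling constant, then the coupling constants agree and $\Sigma$ is a circle of the same radius.
\end{theorem}

As in \cite{BHS}, the problem is reduced to the eigenvalues of the single layer operator $S(-k^2)$. We then study this operator directly, without $\delta$-interactions or tubular coordinates, by comparing its kernel with that of a straight line. This comparison, and the use of its sign in a variational argument, go back to Exner and Ichinose \cite{EI}; see also \cite{BFKLR} for closed curves in $\dR^3$. The reduction to two Fourier modes that we use for large $n$ is a standard device for Hill operators, see, e.g., \cite{DM}. Eigenvalue asymptotics of single layer operators at a \emph{fixed} spectral parameter are known, see \cite{RS} for Lipschitz curves and \cite{JKM} for the logarithmic potential on smooth curves. Here $k$ and $n$ grow simultaneously. The estimate that handles this for curvature in $L^2$ is Lemma~\ref{LemMatrix}.

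\medskip
\textbf{Notations.} We write $\partial_z=\frac12(\partial_1-i\partial_2)$ and $\langle j\rangle=1+|j|$, and $K_0,K_1$ are the modified Bessel functions of the second kind. The space $L^2(\Sigma)$ is identified with $L^2(\dT)$ via $\zeta$. For $j\in\dZ$ and $k>0$ we set
\[
\xi_j=\frac{2\pi j}L,\quad e_j(s)=\frac{e^{i\xi_js}}{\sqrt L},\quad\rho_j=\sqrt{k^2+\xi_j^2},\quad v_j=\frac1L\int_0^Lv(s)e^{-i\xi_js}ds.
\]
The singular values of a compact operator $A$ are $s_1(A)\geq s_2(A)\geq\dots$, and $\|A\|_{\rm HS}$ is its Hilbert-Schmidt norm. The letters $c,C$ denote positive constants that may change from line to line. They depend on $\Sigma$ and on parameters declared to be fixed, but never on $k$.

\section{Proof of Theorem~\ref{ThmMain}}

For $k>0$ consider the integral operator
\[
S_k\varphi(s)=\frac1{2\pi}\int_\dT K_0\big(k|\zeta(s)-\zeta(t)|\big)\varphi(t)\,dt,\qquad\varphi\in L^2(\dT).
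\]
By \eqref{chordarc} its kernel has only a logarithmic singularity, so $S_k$ is a self-adjoint Hilbert-Schmidt operator. The two propositions below contain what we need to know about $S_k$; they are proved in Appendix~\ref{Appendix}. The first one carries facts from \cite{BHS,BCP} over to chord-arc curves.

\begin{proposition}\label{PropBasic}
The following holds.
\begin{enumerate}
\item[(i)] The map $\gamma_D':\varphi\mapsto\varphi\delta_\Sigma$ is compact and injective from $L^2(\Sigma)$ to $H^{-1}(\dR^2)$. Its anti-dual $\gamma_D:H^1(\dR^2)\to L^2(\Sigma)$ extends the restriction of test functions to $\Sigma$, and $S_k=\gamma_D(-\Delta+k^2)^{-1}\gamma_D'$.
\item[(ii)] The eigenvalues $\mu_1(k)\geq\mu_2(k)\geq\dots$ of $S_k$ are positive and $2k\mu_1(k)\leq1/c_\Sigma$. For each $n$ the function $k\mapsto k^2\mu_n(k)$ is a continuous, strictly increasing bijection of $(0,\infty)$ onto itself.
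\end{enumerate}
\end{proposition}

For $\lambda\in\dC\setminus[0,\infty)$ we can therefore define the compact operators
\begin{equation}\label{DefOps}
\begin{split}
S(\lambda)&=\gamma_D(-\Delta-\lambda)^{-1}\gamma_D':L^2(\Sigma)\to L^2(\Sigma),\\
\Psi_\lambda&=-2i\partial_z(-\Delta-\lambda)^{-1}\gamma_D':L^2(\Sigma)\to L^2(\dR^2).
\end{split}
\end{equation}
One has $\Psi_{\bar\lambda}^*=-2i\gamma_D\partial_{\bar z}(-\Delta-\lambda)^{-1}$, and $\Psi_\lambda$ is injective because the Fourier multiplier in its definition is nonzero almost everywhere. Furthermore, let
\[
\mu_n^0(k)=\frac1{2\sqrt{k^2+\omega_n^2}},\qquad\cE_n(k)=\frac1{4\mu_n(k)^2}-k^2,\qquad w(t)=\frac{1-4t^2}{(1+t^2)^2}.
\]

\begin{proposition}\label{PropAsymp}
The following holds.
\begin{enumerate}
\item[(i)] For each $M\geq1$ one has $\mu_n(k)/\mu_n^0(k)\to1$ as $n\to\infty$, uniformly for $1\leq k\leq Mn$.
\item[(ii)] If $\Sigma$ is asymptotically smooth, then $\mu_n(k)/\mu_n^0(k)\to1$ as $k\to\infty$, uniformly in $n\in\dN$. Otherwise $\limsup_{k\to\infty}2k\mu_1(k)>1$.
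\item[(iii)] If $\Sigma$ is of class $H^2$, then $E_n-\omega_n^2\to-v_0$ as $n\to\infty$ and
\[
\lim_{k\to\infty}\,\sup_{n\in\dN}\big|\cE_n(k)-E_n-v_0\big(1-w(\omega_n/k)\big)\big|=0.
\]
Otherwise $k^2(2k\mu_1(k)-1)\to+\infty$ as $k\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
\emph{Step 1: Self-adjointness and item (iv).} Put $D=-2i\partial_{\bar z}$ and $D^*=-2i\partial_z$, so that $DD^*=D^*D=-\Delta$. With $G=-2ig$ the definition \eqref{DefT} reads $Df=G+\alpha\gamma_D'\gamma_DG$ and $T_\alpha f=D^*G$. The domain is dense since it contains $C_0^\infty(\dR^2\setminus\Sigma)$, and
\[
(T_\alpha f,f)=\langle G,Df\rangle_{H^1\times H^{-1}}=\|G\|^2_{L^2(\dR^2)}+\alpha\|\gamma_DG\|^2_{L^2(\Sigma)}.
\]
Hence $T_\alpha$ is symmetric, and nonnegative if $\alpha\geq0$.

Let $\lambda\in\dC\setminus[0,\infty)$ and $u\in L^2(\dR^2)$. We claim that $f\in\dom T_\alpha$ and $(T_\alpha-\lambda)f=u$ if and only if there is a $\varphi\in L^2(\Sigma)$ with
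\begin{equation}\label{System}
f=(-\Delta-\lambda)^{-1}u+\Psi_\lambda\varphi,\qquad(I-\alpha\lambda S(\lambda))\varphi=\alpha\Psi_{\bar\lambda}^*u.
\end{equation}
Indeed, if $f$ is given by the first equation, then $Df=\widetilde G+\gamma_D'\varphi$ with
\[
\widetilde G=D(-\Delta-\lambda)^{-1}u+\lambda(-\Delta-\lambda)^{-1}\gamma_D'\varphi\in H^1(\dR^2),\qquad D^*\widetilde G=u+\lambda f,
\]
and the second equation says precisely that $\varphi=\alpha\gamma_D\widetilde G$. This proves sufficiency. Conversely, let $(T_\alpha-\lambda)f=u$ and put $\varphi=\alpha\gamma_DG$. Applying $D^*$ to $Df=G+\gamma_D'\varphi$ gives $(-\Delta-\lambda)f=u+D^*\gamma_D'\varphi$, which is the first equation. Then $G=\widetilde G$, and the second equation follows.

The case $u=0$ gives the statement on kernels in (iv). If the kernels are trivial, then $I-\alpha\lambda S(\lambda)$ is boundedly invertible by the Fredholm alternative, and \eqref{System} shows that $T_\alpha-\lambda$ is bijective with the stated inverse. By symmetry this applies to all non-real $\lambda$, so $T_\alpha$ is self-adjoint. The resolvent difference is compact, and Weyl's theorem gives $\sigma_{\rm ess}(T_\alpha)=[0,\infty)$.

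\emph{Step 2: The eigenvalue equation.} From now on $\alpha<0$. By Proposition~\ref{PropBasic}~(ii) the equation
\begin{equation}\label{EVeq}
|\alpha|k^2\mu_n(k)=1
\end{equation}
has a unique solution $k=k_n$. It is nondecreasing in $n$, and it increases continuously from $0$ to $\infty$ as $\alpha$ runs from $-\infty$ to $0$. By (iv) the numbers $\lambda_n(\alpha)=-k_n^2$ are the negative eigenvalues of $T_\alpha$, with multiplicities. They tend to $-\infty$ because $\mu_n(k)\to0$ as $n\to\infty$ for each $k$. From \eqref{EVeq} we read off
\begin{equation}\label{Identities}
\alpha^2\lambda_n(\alpha)=-\frac4{(2k_n\mu_n(k_n))^2},\qquad\lambda_n(\alpha)+\frac4{\alpha^2}=k_n^2\big((2k_n\mu_n(k_n))^2-1\big).
\end{equation}
Together with Propositions~\ref{PropBasic} and~\ref{PropAsymp}, these identities give $\alpha^2\lambda_n(\alpha)\leq-4c_\Sigma^2$ and the last assertions in (ii) and (iii).

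\emph{Step 3: Items (i) and (ii).} The number $k_*=|\Lambda_n(\alpha)|^{1/2}$ solves \eqref{EVeq} with $\mu_n^0$ in place of $\mu_n$. Since $k\mapsto k\mu_n^0(k)$ is nondecreasing, for $\theta>1$ the function $|\alpha|k^2\mu_n^0(k)$ is at least $\theta$ at $k=\theta k_*$ and at most $\theta^{-1}$ at $k=\theta^{-1}k_*$. The monotonicity of $k^2\mu_n(k)$ now shows that
\begin{equation}\label{Transfer}
\theta^{-1}\leq\frac{\mu_n(k)}{\mu_n^0(k)}\leq\theta\ \text{ for }k=\theta^{\pm1}k_*\quad\Longrightarrow\quad\theta^{-2}\leq\frac{\lambda_n(\alpha)}{\Lambda_n(\alpha)}\leq\theta^2.
\end{equation}
With Proposition~\ref{PropAsymp}~(ii) this completes the proof of (ii).

If $\varepsilon/n\leq|\alpha|\leq1/\varepsilon$ with $\varepsilon$ fixed, then $2\varepsilon\omega_n\leq k_*^2\leq4/\alpha^2+2\omega_n/|\alpha|\leq Cn^2$. Hence \eqref{Transfer} and Proposition~\ref{PropAsymp}~(i) give the uniform limit in (i), and with it the Weyl law. Next, fix $n$ and put $N=\lceil\varepsilon/|\alpha|\rceil$. As $\alpha\to0^-$ we eventually have $N\geq n$, and
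\[
\alpha^2\lambda_n(\alpha)\geq\alpha^2\lambda_N(\alpha)\to-2\big(1+\sqrt{1+\pi^2\varepsilon^2/L^2}\big).
\]
Letting $\varepsilon\to0$ gives $\liminf_{\alpha\to0^-}\alpha^2\lambda_n(\alpha)\geq-4$, and (i) is proved.

\emph{Step 4: Item (iii).} Let $\Sigma$ be of class $H^2$. We omit the argument $\alpha$, and all limits refer to $\Lambda_n\to-\infty$. As $\Sigma$ is a $C^1$-curve, (ii) gives $\lambda_n/\Lambda_n\to1$, so $k_n\to\infty$. The equations for $k_n$ and $k_*$ can be written as
\[
\tfrac14\alpha^2k_n^4-k_n^2=\cE_n(k_n),\qquad\tfrac14\alpha^2k_*^4-k_*^2=\omega_n^2.
\]
Subtracting them and using $\alpha^2k_*^2=2(1+p_n)$, we find
\[
(\Lambda_n-\lambda_n)\Big(p_n+\frac{1+p_n}2\Big(\frac{\lambda_n}{\Lambda_n}-1\Big)\Big)=\cE_n(k_n)-\omega_n^2.
\]
The right-hand side is bounded by Proposition~\ref{PropAsymp}~(iii), and the second factor on the left is $p_n(1+o(1))$. Thus $\Lambda_n-\lambda_n=\cO(1/p_n)$, and inserting this into the second factor yields
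\begin{equation}\label{Inversion}
\lambda_n=\Lambda_n-\frac{\cE_n(k_n)-\omega_n^2}{p_n}\Big(1+\cO\Big(\frac1{p_n|\Lambda_n|}\Big)\Big).
\end{equation}
Since $tw'(t)$ is bounded and $k_n/k_*\to1$, we have $w(\omega_n/k_n)=w(\omega_n/k_*)+o(1)$. Moreover $\omega_n^2/k_*^2=(p_n-1)/2$, so that
\[
1-w(\omega_n/k_*)=\frac{(p_n-1)(p_n+11)}{(p_n+1)^2}.
\]
Now \eqref{MainFormula} follows from \eqref{Inversion} and Proposition~\ref{PropAsymp}~(iii). Finally, for fixed $n$ and $\alpha\to0^-$
\begin{equation}\label{FixedN}
p_n=1+\cO(\alpha^2),\qquad\Lambda_n=-\frac4{\alpha^2}-\omega_n^2+\cO(\alpha^2),
\end{equation}
which gives the special case stated in (iii).
\end{proof}

\begin{remark}
Proposition~\ref{PropAsymp} also applies to the $\delta$-interaction $-\Delta+\beta\delta_\Sigma$ with $\beta<0$. By the Birman-Schwinger principle \cite{BEKS}, its $n$-th eigenvalue from below is $-k^2$, where $|\beta|\mu_n(k)=1$, that is, $-k^2=-\beta^2/4+\cE_n(k)$. Here $k\to\infty$ as $\beta\to-\infty$. Hence the two-term asymptotics $-\beta^2/4+E_n$ of \cite{EY} holds, with remainder $o(1)$, for every curve of class $H^2$. For all other chord-arc curves $\cE_1(k)\to-\infty$, so the lowest eigenvalue is not of the form $-\beta^2/4+\cO(1)$.
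\end{remark}

\section{Proof of Theorem~\ref{ThmSmooth}}

For smooth curves Proposition~\ref{PropAsymp}~(iii) has the following quantitative versions, which are also proved in Appendix~\ref{Appendix}.

\begin{proposition}\label{PropSmooth}
Let $\Sigma$ be of class $C^\infty$.
\begin{enumerate}
\item[(i)] For fixed $n$ one has $\cE_n(k)=E_n+\cO(k^{-2})$ as $k\to\infty$.
\item[(ii)] For fixed $M\geq1$ one has $\cE_n(k)=\omega_n^2-v_0w(\omega_n/k)+\cO(n^{-2})$ as $n\to\infty$, uniformly for $n/M\leq k^2\leq Mn$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmSmooth}]
For fixed $n$ we have $k_n^{-2}=\cO(\alpha^2)$, so \eqref{SmoothWeak} follows from \eqref{Inversion}, \eqref{FixedN}, and Proposition~\ref{PropSmooth}~(i).

For fixed $\alpha$ and $n\to\infty$ we have
\[
p_n=|\alpha|\omega_n+\frac1{2|\alpha|\omega_n}+\cO(n^{-3}),\qquad k_n^2=\frac{2\omega_n}{|\alpha|}+\cO(1),
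\]
the latter by \eqref{MainFormula}. Since $w(t)=-4t^{-2}+\cO(t^{-4})$ as $t\to\infty$, Proposition~\ref{PropSmooth}~(ii) gives
\[
\cE_n(k_n)-\omega_n^2=\frac{8v_0}{|\alpha|\omega_n}+\cO(n^{-2}).
\]
Substitution into \eqref{DefLambda} and \eqref{Inversion} proves \eqref{SmoothHigh}.

For even $n$ one has $\omega_n=\pi n/L$. The coefficients of $n^0$, $n$, and $n^{-2}$ in \eqref{SmoothHigh} therefore determine $\alpha$, $L$, and $v_0$, in this order. The signed curvature of a smooth Jordan curve has integral $\pm2\pi$. By the Cauchy-Schwarz inequality $L\int_0^L\kappa^2ds\geq4\pi^2$, with equality exactly for circles. This proves the last assertion.
\end{proof}

\appendix

\section{Proof of Propositions~\ref{PropBasic}, \ref{PropAsymp}, and~\ref{PropSmooth}}\label{Appendix}

\begin{proof}[Proof of Proposition~\ref{PropBasic}]
Insert $\frac1{2\pi}K_0(k|x|)=\int_0^\infty(4\pi t)^{-1}e^{-k^2t-|x|^2/4t}dt$ into the definition of $S_k$ and write the Gaussian as a Fourier integral. Fubini's theorem gives
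\begin{equation}\label{FourierS}
(S_k\varphi,\varphi)=\int_{\dR^2}\frac{|\mathcal F(\varphi\delta_\Sigma)(\xi)|^2}{k^2+|\xi|^2}\,d\xi,
\end{equation}
where $\mathcal F$ is the unitary Fourier transform. Thus $\|\varphi\delta_\Sigma\|_{H^{-1}}=\|S_1^{1/2}\varphi\|$. As $S_1$ is compact and $\varphi\delta_\Sigma\neq0$ for $\varphi\neq0$, this and \eqref{FourierS} prove (i) and the positivity of all $\mu_n(k)$. The Schur test and \eqref{chordarc} give $\mu_1(k)\leq\frac1{2\pi}\int_\dR K_0(kc_\Sigma|h|)dh=(2kc_\Sigma)^{-1}$.

By (i) the operator $S_k$ is norm continuous in $k$, so $\mu_n$ is continuous. For $\varphi\neq0$ the function $k^2(S_k\varphi,\varphi)$ is strictly increasing by \eqref{FourierS}. It tends to $\infty$ as $k\to\infty$, since $\varphi\delta_\Sigma\notin L^2(\dR^2)$. By compactness and Dini's theorem, its minimum over the unit sphere of any $n$-dimensional subspace has the same two properties. They pass to $k^2\mu_n(k)$ by the max-min principle, in which the maximum is attained. Finally, $\|S_k\|_{\rm HS}=\cO(|\ln k|)$ as $k\to0$, so $k^2\mu_n(k)\to0$.
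\end{proof}

For the rest of the paper let $k\geq1$. We compare $S_k$ with the operator $S_k^0$ given by $S_k^0e_j=(2\rho_j)^{-1}e_j$, whose ordered eigenvalues are the $\mu_n^0(k)$. Because of
\begin{equation}\label{FTK}
\int_\dR K_0(k|h|)e^{-i\xi h}dh=\frac\pi{\sqrt{k^2+\xi^2}},
\end{equation}
one has $S_k^0\varphi(s)=\frac1{2\pi}\int_\dR K_0(k|s-t|)\varphi(t)dt$ for $L$-periodic $\varphi$. We write $h=s-t$ and $\tau=\zeta'$, and for $0<|h|\leq L/2$ we set $\bar\tau=(\zeta(s)-\zeta(t))/h$ and
\begin{equation}\label{Defq}
q(s,t)=1-|\bar\tau|^2=\frac1{2h^2}\int_t^s\!\!\int_t^s|\tau(x)-\tau(y)|^2dx\,dy\in[0,1-c_\Sigma^2].
\end{equation}
The function $F(z)=zK_1(z)=-zK_0'(z)$ is positive and decreasing on $(0,\infty)$, and
\begin{equation}\label{Defr}
\begin{split}
r_k(s,t)&:=\frac1{2\pi}\Big(K_0\big(k|\zeta(s)-\zeta(t)|\big)-K_0(k|h|)\Big)=q\,\Theta(k|h|,q),\\
\Theta(z,q)&:=\frac1{4\pi}\int_0^1\frac{F(z\sqrt{1-yq})}{1-yq}\,dy\geq\Theta(z,0)=\frac{F(z)}{4\pi}.
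\end{split}
\end{equation}
In particular $r_k\geq0$. From $zF'=-z^2K_0$, $zK_0'=-F$, and the behaviour of $K_0,K_1$ at $0$ and $\infty$ one obtains $|(z\partial_z)^aF(z)|\leq C_ae^{-z/2}$; here $\partial_z$ is the derivative in the real variable $z>0$. Hence, for all $a,b\geq0$,
\begin{equation}\label{ThetaBound}
|(z\partial_z)^a\partial_q^b\Theta(z,q)|\leq C_{a,b}\,e^{-cz},\qquad z>0,\quad0\leq q\leq1-c_\Sigma^2.
\end{equation}

Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and let $\chi_0(h)=\chi(4h/L)$. We decompose
\[
R_k:=S_k-S_k^0=R_k'+R_k'',\qquad R_k'\varphi(s)=\int_\dR\chi_0(s-t)r_k(s,t)\varphi(t)\,dt.
\]
The kernel of $2\pi R_k''$ on $\dT\times\dT$ is
\[
\Big(1-\sum_{j\in\dZ}\chi_0(h+jL)\Big)K_0\big(k|\zeta(s)-\zeta(t)|\big)-\sum_{j\in\dZ}\big(1-\chi_0(h+jL)\big)K_0(k|h+jL|).
\]
Only arguments of $K_0$ that are at least $c_\Sigma kL/4$ occur here. So the kernel of $R_k''$ has the form
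\begin{equation}\label{Far}
G_k\big(s-t,\zeta(s)-\zeta(t)\big),\quad\text{with $G_k$ smooth and }|\partial^\beta G_k|\leq C_\beta e^{-ck}\text{ for all }\beta.
\end{equation}
In particular, $\|R_k''\|\leq Ce^{-ck}$. The next lemma describes the matrix $R_{jl}=(R_ke_l,e_j)$.

\begin{lemma}\label{LemMatrix}
Let $\Sigma$ be of class $H^2$.
\begin{enumerate}
\item[(i)] $|R_{jl}|\leq C(\rho_j\rho_l)^{-3/2}$ for all $j,l\in\dZ$ and $k\geq1$.
\item[(ii)] $\sup_{|j|\geq|l|}\big|4\rho_l^3R_{jl}-v_{j-l}\,w(\xi_l/k)\big|\to0$ as $k\to\infty$.
\item[(iii)] Let $\Sigma$ be of class $C^\infty$, and put $\xi_*=\frac12(\xi_j+\xi_l)$ and $\rho_*=(k^2+\xi_*^2)^{1/2}$. Then for all $N\in\dN$, $j,l\in\dZ$, and $k\geq1$
\[
\Big|R_{jl}-v_{j-l}\frac{w(\xi_*/k)}{4\rho_*^3}\Big|\leq C_N\langle j-l\rangle^{-N}\rho_*^{-5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Mixed derivatives of $r_k$.} For $h\neq0$ the function $r_k$ depends smoothly on $h$ and $\zeta(s)-\zeta(t)$. It therefore has weak derivatives $\partial_s^a\partial_t^br_k$ for $0\leq a,b\leq2$, given by the chain rule, although $\zeta$ has only two derivatives. Let $\bar\kappa=h^{-1}\int_t^s\kappa$ and
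\[
X_0=X_1=Y_0=Y_1=\bar\kappa,\qquad X_2=\bar\kappa+\kappa(s),\qquad Y_2=\bar\kappa+\kappa(t).
\]
By \eqref{Defq} the symmetric function $W=h^2q$ satisfies
\begin{gather*}
\partial_sW=\int_t^s|\tau(s)-\tau(y)|^2dy,\qquad\partial_s^2W=2\int_t^s\tau'(s)\cdot(\tau(s)-\tau(y))\,dy,\\
\partial_s\partial_tW=-|\tau(s)-\tau(t)|^2,\qquad\partial_s^2\partial_tW=-2\tau'(s)\cdot(\tau(s)-\tau(t)),\\
\partial_s^2\partial_t^2W=2\tau'(s)\cdot\tau'(t).
\end{gather*}
Since $|\tau(x)-\tau(y)|\leq|h|\bar\kappa$ for $x,y$ between $t$ and $s$, we get $|\partial_s^a\partial_t^bW|\leq2|h|^{4-a-b}X_aY_b$. The Leibniz rule then gives
\begin{equation}\label{qBound}
|\partial_s^a\partial_t^bq|\leq C|h|^{-a-b}\,(|h|X_a)(|h|Y_b),\qquad0\leq a,b\leq2.
\end{equation}
By \eqref{Defr} and \eqref{ThetaBound}, $|\partial_s^a\partial_t^br_k|$ is bounded by a finite sum of terms
\[
Ce^{-ck|h|}|h|^{-a_0-b_0}\prod_{\nu=1}^N|\partial_s^{a_\nu}\partial_t^{b_\nu}q|,\qquad N\geq1,\quad\sum_{\nu=0}^Na_\nu=a,\quad\sum_{\nu=0}^Nb_\nu=b.
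\]
At most one $a_\nu$ and at most one $b_\nu$ equals $2$. After inserting \eqref{qBound}, we keep the largest of the factors $|h|X_{a_\nu}$ and the largest of the factors $|h|Y_{b_\nu}$. The others equal $|h|\bar\kappa\leq\|\kappa\|_{L^1}$. Thus $|\partial_s^a\partial_t^br_k|\leq C|h|^{2-a-b}e^{-ck|h|}X_2Y_2$. For fixed $h$ the functions $X_2$ and $Y_2$ of $s$ have $L^2(\dT)$-norm at most $2\|\kappa\|_{L^2}$, and so
\begin{equation}\label{rBound}
\int_0^L|(\partial_s^a\partial_t^br_k)(s,s-h)|\,ds\leq C|h|^{2-a-b}e^{-ck|h|},\qquad0\leq a,b\leq2.
\end{equation}

\emph{Step 2: Proof of (i).} Let $\eta$ run through the numbers $2^\nu L$, $\nu\in\dZ$, and put $\psi_\eta(h)=\chi(h/\eta)-\chi(2h/\eta)$. This function is supported in $\eta/2\leq|h|\leq2\eta$. For $h\neq0$ we have $\sum_\eta\psi_\eta=1$ and $\sum_{\eta\leq L/4}\psi_\eta=\chi_0$. Therefore $(R_k'e_l,e_j)=\sum_{\eta\leq L/4}R_{jl}^\eta$ with
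\[
R_{jl}^\eta=\frac1L\int_0^L\!\!\int_\dR\psi_\eta(s-t)r_k(s,t)e^{-i\xi_js+i\xi_lt}dt\,ds.
\]
The integrand has compact support on the cylinder $\dR^2/(L,L)\dZ$. We integrate by parts with the operator $(1-\eta^2\partial_s^2)(1-\eta^2\partial_t^2)$ and use \eqref{rBound}. This gives
\begin{equation}\label{Dyadic}
|R_{jl}^\eta|\leq\frac{C\eta^3e^{-ck\eta}}{(1+\eta^2\xi_j^2)(1+\eta^2\xi_l^2)}\leq\frac{C\eta^3}{1+\eta^4\rho_j^2\rho_l^2}.
\end{equation}
Summing the two geometric series over $\eta\leq(\rho_j\rho_l)^{-1/2}$ and $\eta>(\rho_j\rho_l)^{-1/2}$, we obtain the bound $C(\rho_j\rho_l)^{-3/2}$. The same integration by parts with $\eta=1$, applied to \eqref{Far}, yields
\begin{equation}\label{FarMatrix}
|(R_k''e_l,e_j)|\leq Ce^{-ck}\langle j\rangle^{-2}\langle l\rangle^{-2}\leq C(\rho_j\rho_l)^{-2}.
\end{equation}
This proves (i).

\emph{Step 3: Proof of (ii).} As $h\to0$, the quotients $h^{-1}(\tau(\cdot-xh)-\tau(\cdot-yh))$ converge to $(y-x)\tau'$ in $L^2(\dT)^2$, uniformly for $x,y\in[0,1]$. By \eqref{Defq},
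\begin{equation}\label{qLimit}
h^{-2}q(\cdot,\cdot-h)\to\frac{\kappa^2}{12}=\frac v3\quad\text{in }L^1(\dT).
\end{equation}
Moreover $q\leq|h|\,\|\kappa\|_{L^2}^2$, and $|r_k-qF(k|h|)/4\pi|\leq Cq^2$ by \eqref{ThetaBound}. With
\[
f_k(h)=\frac{h^2F(k|h|)}{12\pi}
\]
it follows that
\begin{equation}\label{Model}
\int_0^L|r_k(s,s-h)-v(s)f_k(h)|\,ds\leq h^2\vartheta(h),
\end{equation}
where $\vartheta$ does not depend on $k$ and $\vartheta(h)\to0$ as $h\to0$. Applying $k\partial_k\partial_\xi^2$ to \eqref{FTK}, we compute
\begin{equation}\label{FTf}
\widehat f_k(\xi):=\int_\dR f_k(h)e^{-i\xi h}dh=\frac{k^2(k^2-4\xi^2)}{4(k^2+\xi^2)^{7/2}}=\frac{w(\xi/k)}{4(k^2+\xi^2)^{3/2}}.
\end{equation}

The operator with kernel $v(s)f_k(s-t)$ has the matrix $v_{j-l}\widehat f_k(\xi_l)$. We decompose it with the $\psi_\eta$ as well. By four integrations by parts in $h$, the piece at scale $\eta$ is bounded by $C\eta^3(1+\eta^4\rho_l^4)^{-1}$. For $|j|\geq|l|$ the same bound holds for $R_{jl}^\eta$ by \eqref{Dyadic}. Let $T\geq1$ and $k\geq4T/L$. We use these bounds for the scales $\eta>T/\rho_l$, the estimate \eqref{Model} for the sum over the remaining scales, and \eqref{FarMatrix} for $R_k''$. The result is
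\[
\rho_l^3\big|R_{jl}-v_{j-l}\widehat f_k(\xi_l)\big|\leq\frac CT+CT^3\sup_{0<|h|\leq2T/k}\vartheta(h)+\frac Ck,\qquad|j|\geq|l|,
\]
with $C$ independent of $T$. Letting first $k\to\infty$ and then $T\to\infty$ proves (ii).

\emph{Step 4: Proof of (iii).} We use the variables $x=(s+t)/2$ and $h$, in which $-\xi_js+\xi_lt=-\xi_{j-l}x-\xi_*h$. Since $\bar\tau=\int_{-1/2}^{1/2}\tau(x+yh)dy$, the function $q$ is smooth and even in $h$. By \eqref{qLimit} it has the form $q=\frac13v(x)h^2+h^4q_1(x,h)$ with smooth $q_1$. Taylor's formula for $\Theta$ in $q$ and \eqref{ThetaBound} show that $\chi_0r_k=v(x)f_k(h)+\widetilde r_k(x,h)$, where
\[
|\partial_x^a\partial_h^b\widetilde r_k|\leq C_{a,b}|h|^{4-b}e^{-ck|h|},\qquad h\in\dR\setminus\{0\},\quad a,b\geq0.
\]
The term $v(x)f_k(h)$ contributes $v_{j-l}\widehat f_k(\xi_*)$ to $R_{jl}$. After $N$ integrations by parts in $x$ and six in $h$, the contribution of $\psi_\eta\widetilde r_k$ is bounded by $C_N\langle j-l\rangle^{-N}\eta^5(1+\eta\rho_*)^{-6}$. The sum over $\eta$ is at most $C_N\langle j-l\rangle^{-N}\rho_*^{-5}$. The contribution of $R_k''$ obeys the same bound, because the kernel \eqref{Far} is now smooth with all derivatives $\cO(e^{-ck})$. In view of \eqref{FTf} this proves (iii).
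\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropAsymp}]
Items (i) and (ii) are shown in Steps~1 and~2, the last assertion of (iii) in Step~3, and the remaining part of (iii) in Steps~4--6.

\emph{Step 1: Proof of (i).} We first show that
\begin{equation}\label{SingularValues}
\sup_{k\geq1}s_j(R_k)=o(1/j),\qquad j\to\infty.
\end{equation}
From $|\tau|=1$ and $\partial_s\bar\tau=(\tau(s)-\bar\tau)/h$ we get $q+|h||\partial_sq|\leq4|\tau(s)-\bar\tau|$. By \eqref{Defr} and \eqref{ThetaBound},
\[
|r_k|+|h||\partial_sr_k|\leq C|\tau(s)-\bar\tau|.
\]
The function $\vartheta_1(h)=\int_0^L|\tau(s)-\bar\tau(s,s-h)|^2ds$ is bounded, and it tends to zero as $h\to0$ since translations are continuous in $L^2$. For $j\geq8/L$ write $R_k=A+B$, where $A$ is defined like $R_k'$ with $\chi(jh)$ in place of $\chi_0(h)$. The kernel of $B$ is Lipschitz continuous. Let $\widetilde B$ be $B$ regarded as a map from $L^2(\dT)$ to $H^1(\dT)$. Using also \eqref{Far}, we find, uniformly in $k$,
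\begin{align*}
\|A\|_{\rm HS}^2&\leq C\int_{|h|\leq2/j}\vartheta_1(h)\,dh=o(1/j),\\
\|\widetilde B\|_{\rm HS}^2&\leq C+C\int_{1/j\leq|h|\leq L/2}\frac{\vartheta_1(h)}{h^2}\,dh=o(j).
\end{align*}
The embedding $\iota:H^1(\dT)\to L^2(\dT)$ satisfies $s_j(\iota)\leq C/j$. Hence
\[
s_{3j}(R_k)\leq s_j(A)+s_j(\iota)s_j(\widetilde B)\leq j^{-1/2}\|A\|_{\rm HS}+Cj^{-3/2}\|\widetilde B\|_{\rm HS}=o(1/j),
\]
which is \eqref{SingularValues}.

Let $\delta\in(0,1/2)$ and $j=\lfloor\delta n\rfloor$. Weyl's inequalities give
\[
\mu_{n+j}^0(k)-s_{j+1}(R_k)\leq\mu_n(k)\leq\mu_{n-j}^0(k)+s_{j+1}(R_k).
\]
Here $\mu_{n\pm j}^0(k)/\mu_n^0(k)=1+\cO(\delta+1/n)$ uniformly in $k$, and $\mu_n^0(k)\geq c/n$ for $k\leq Mn$. By \eqref{SingularValues}, letting $n\to\infty$ and then $\delta\to0$ proves (i).

\emph{Step 2: Proof of (ii).} If $\Sigma$ is asymptotically smooth, then $q^*(h)=\sup_sq(s,s-h)$ tends to zero as $h\to0$. The Schur test gives
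\[
\|R_k\|\leq C\int_{|h|\leq L/2}q^*(h)e^{-ck|h|}dh+Ce^{-ck}=o(1/k).
\]
This proves the claim for $n\leq k$, where $\mu_n^0(k)\geq c/k$. For $n>k$ it follows from (i).

If $\Sigma$ is not asymptotically smooth, there are $\varepsilon\in(0,1/8)$ and a sequence of values $k\to\infty$ with points $t_k$ such that $k|\zeta(t_k+1/k)-\zeta(t_k)|\leq1-8\varepsilon$. On the square $|s-t_k-1/k|\leq\varepsilon/k$, $|t-t_k|\leq\varepsilon/k$ we then have
\[
2\pi r_k(s,t)\geq K_0(1-6\varepsilon)-K_0(1-2\varepsilon)>0.
\]
Fix $\delta\in(0,1/2)$. For large $k$ let $\varphi$ be the $L$-periodic function that equals $(\delta k)^{1/2}\chi(\delta k(s-t_k))/\|\chi\|_{L^2}$ for $|s-t_k|\leq L/2$. It is normalized, nonnegative, and constant on $[t_k-2/k,t_k+2/k]$. Since $r_k\geq0$, integration over the square alone gives $(R_k'\varphi,\varphi)\geq c_1\delta/k$. From $(2\rho_j)^{-1}\geq(2k)^{-1}-\xi_j^2/(4k^3)$ we get $(S_k^0\varphi,\varphi)\geq(2k)^{-1}-C_1\delta^2/k$. The constants $c_1,C_1>0$ do not depend on $\delta$ or $k$. Therefore
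\[
\limsup_{k\to\infty}2k\mu_1(k)\geq1+2c_1\delta-2C_1\delta^2,
\]
and this exceeds $1$ for small $\delta$.

\emph{Step 3: Curves that are not of class $H^2$.} Let $\tau_j=(\tau,e_j)\in\dC^2$ and suppose that $\sum_j\xi_j^2|\tau_j|^2=\infty$. By Parseval's identity
\[
Q(h):=\int_0^Lq(s,s-h)\,ds=\sum_{j\neq0}|\tau_j|^2\Big(1-\frac{\sin^2(\xi_jh/2)}{(\xi_jh/2)^2}\Big),
\]
and Fatou's lemma shows that $Q(h)/h^2\to\infty$ as $h\to0$. Testing with $e_0$ and using \eqref{Defr}, we obtain for large $k$
\[
\mu_1(k)-\frac1{2k}\geq(R_ke_0,e_0)\geq\frac{F(2)}{4\pi L}\int_{1/k}^{2/k}Q(h)\,dh-Ce^{-ck}.
\]
Multiplied by $k^3$, the right-hand side tends to $+\infty$, as claimed.

\emph{Step 4: Reduction to a form of Hill type.} From now on $\Sigma$ is of class $H^2$. For $E>-k^2$ put
\[
\varrho=\sqrt{k^2+E},\qquad b_j=\big(2\varrho\rho_j(\rho_j+\varrho)\big)^{1/2},\qquad V_{jl}=b_jb_lR_{jl}.
\]
Then $b_j^2\big(\frac1{2\varrho}-\frac1{2\rho_j}\big)=\xi_j^2-E$. The map $u=\sum u_je_j\mapsto\varphi=\sum b_ju_je_j$ is a bijection from $H^1(\dT)$ onto $L^2(\dT)$, and
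\[
\Big(\Big(\frac1{2\varrho}-S_k\Big)\varphi,\varphi\Big)=\mathfrak t[u]:=\sum_j(\xi_j^2-E)|u_j|^2-\sum_{j,l}V_{jl}u_l\overline{u_j}.
\]
Since $\mu_n(k)>1/(2\varrho)$ is equivalent to $\cE_n(k)<E$, the min-max principle gives
\begin{equation}\label{Counting}
\cE_n(k)<E\iff\mathfrak t\text{ is negative definite on some $n$-dimensional subspace}.
\end{equation}
By Lemma~\ref{LemMatrix}~(i),
\begin{equation}\label{VBound}
|V_{jl}|\leq Ca_ja_l,\qquad a_j^2:=\frac{b_j^2}{\rho_j^3}\leq1+\frac{3\varrho^2}{\rho_j^2}\leq4+\frac{3|\xi_j^2-E|}{\rho_j^2}.
\end{equation}
In particular, the double sum in $\mathfrak t[u]$ converges absolutely.

\emph{Step 5: Fixed index.} Fix $n$ and let $|E-E_n|\leq1$. As $k\to\infty$, the $V_{jl}$ are bounded uniformly in $j,l,E$ by \eqref{VBound}. For fixed $j,l$ we have $V_{jl}\to v_{j-l}$ uniformly in $E$, by Lemma~\ref{LemMatrix}~(ii), the Hermitian symmetry of $R_{jl}$, and $b_j^2/(4k^3)\to1$. By dominated convergence
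\[
\sum_{j,l}\langle j\rangle^{-2}\langle l\rangle^{-2}\sup_E|V_{jl}-v_{j-l}|^2\to0.
\]
Choose $C_0$ such that $\mathfrak h[u]+C_0\|u\|^2$ is equivalent to $\|u\|_{H^1}^2$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{FormConv}
\big|\mathfrak t[u]-\mathfrak h[u]+E\|u\|^2\big|\leq\varepsilon_k\big(\mathfrak h[u]+C_0\|u\|^2\big)
\end{equation}
with $\varepsilon_k\to0$ independent of $E$. If $E>E_n+\varepsilon_k(E_n+C_0)$, then $\mathfrak t$ is negative definite on the span of the first $n$ eigenfunctions of the Hill operator. If $E<E_n-\varepsilon_k(E_n+C_0)$ and $\varepsilon_k<1$, then $\mathfrak t\geq0$ on the orthogonal complement of the first $n-1$ eigenfunctions. By \eqref{Counting}, for large $k$,
\begin{equation}\label{FixedIndex}
|\cE_n(k)-E_n|\leq\varepsilon_k(E_n+C_0).
\end{equation}

\emph{Step 6: Large index.} Let $n\in\{2m,2m+1\}$, so that $\omega_n=\xi_m$. Put $E^*=\xi_m^2-v_0w(\xi_m/k)$ and let $|E-E^*|\leq1$. Since $w$ is bounded, for large $m$ and $j\neq\pm m$ the number $\xi_j^2-E$ has the sign of $j^2-m^2$ and modulus at least $c|j^2-m^2|$. Thus \eqref{VBound} gives
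\[
\delta:=\sum_{j\neq\pm m}\frac{a_j^2}{|\xi_j^2-E|}\leq\sum_{j\neq\pm m}\frac C{|j^2-m^2|}+\sum_{j\in\dZ}\frac3{\rho_j^2}\leq C\Big(\frac{\ln m}m+\frac1k\Big).
\]
Moreover,
\begin{equation}\label{bm}
b_{\pm m}^2=4\rho_m^3\big(1+\cO(\rho_m^{-2})\big),
\end{equation}
so $a_{\pm m}$ is bounded and
\[
\beta:=\sum_{j=\pm m}\ \sum_{l\neq\pm m}\frac{|V_{jl}|^2}{|\xi_l^2-E|}\leq C\delta.
\]

Write $\mathfrak n[u]=\sum_{j\neq\pm m}|\xi_j^2-E||u_j|^2$ and $\mathfrak p[u]=|u_m|^2+|u_{-m}|^2$, and apply the Cauchy-Schwarz inequality to $\sum V_{jl}u_l\overline{u_j}$. The terms with no index in $\{\pm m\}$ contribute at most $C\delta\,\mathfrak n[u]$, which is at most $\frac14\mathfrak n[u]$ for large $m$ and $k$. The terms with exactly one such index contribute at most $2(\beta\,\mathfrak n[u]\,\mathfrak p[u])^{1/2}\leq\frac14\mathfrak n[u]+4\beta\,\mathfrak p[u]$. Hence
\[
\Big|\mathfrak t[u]-\sum_{j\neq\pm m}(\xi_j^2-E)|u_j|^2-(E^*-E)\mathfrak p[u]\Big|\leq\frac12\mathfrak n[u]+\varepsilon_{m,k}\,\mathfrak p[u],
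\]
where
\begin{equation}\label{DefEps}
\varepsilon_{m,k}=\sup_{|E-E^*|\leq1}\Big(\max_{j=\pm m}|V_{jj}-v_0w(\xi_m/k)|+|V_{m,-m}|+4\beta\Big).
\end{equation}
By Lemma~\ref{LemMatrix}~(ii), \eqref{bm}, and the Riemann-Lebesgue lemma for $v_{2m}$, we have $\varepsilon_{m,k}\to0$ as $\min\{m,k\}\to\infty$. Assume that $\varepsilon_{m,k}<1$. If $E>E^*+\varepsilon_{m,k}$, then $\mathfrak t$ is negative definite on the span of the $2m+1$ vectors $e_j$, $|j|\leq m$. If $E<E^*-\varepsilon_{m,k}$, then $\mathfrak t\geq0$ on the subspace where $u_j=0$ for $|j|<m$, which has codimension $2m-1$. By \eqref{Counting},
\begin{equation}\label{LargeIndex}
\big|\cE_n(k)-\omega_n^2+v_0w(\omega_n/k)\big|\leq\varepsilon_{m,k},\qquad n\in\{2m,2m+1\}.
\end{equation}

The same argument applies to the form $\mathfrak h[u]-E\|u\|^2$, with $v_{j-l}$ in place of $V_{jl}$ and with $a_j$ and $w$ replaced by $1$. It gives the classical relation $E_n=\omega_n^2-v_0+o(1)$. Together with \eqref{LargeIndex} this shows that
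\[
\cE_n(k)-E_n-v_0\big(1-w(\omega_n/k)\big)\to0\quad\text{as }\min\{n,k\}\to\infty.
\]
For each fixed $n$ the same expression tends to zero as $k\to\infty$, by \eqref{FixedIndex} and $w(0)=1$. Hence it tends to zero uniformly in $n$, and (iii) is proved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropSmooth}]
We use Lemma~\ref{LemMatrix}~(iii) and the rapid decay of $v_j$ to bound the errors in \eqref{FixedIndex} and \eqref{LargeIndex}.

(i) For bounded $E$ and large $k$ one has $|b_j^2/(4k^3)-1|\leq C\langle j\rangle^2k^{-2}$ for all $j$, and $b_jb_l$ lies between $b_j^2$ and $b_l^2$. The function $w(t)(1+t^2)^{-3/2}$ is bounded and differs from $1$ by at most $Ct^2$. Lemma~\ref{LemMatrix}~(iii) therefore gives
\[
|V_{jl}-v_{j-l}|\leq\frac C{k^2}\,\frac{\langle j\rangle^2+\langle l\rangle^2}{\langle j-l\rangle^3}\leq\frac C{k^2}\,\frac{\langle j\rangle\langle l\rangle}{\langle j-l\rangle^2}.
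\]
By the Schur test, \eqref{FormConv} holds with $\varepsilon_k=\cO(k^{-2})$. The claim follows from \eqref{FixedIndex}.

(ii) In the notation of Step~6 above, the numbers $k^2$, $\varrho$, and $\rho_m$ are now all comparable to $m$. For $j=\pm m$ and $l\in\dZ$ we have
\[
b_l\leq Cm^{3/2}\langle j-l\rangle,\qquad\rho_*^{-1}\leq Cm^{-1}\langle j-l\rangle,\qquad|w(\xi_*/k)|\leq4k^2\rho_*^{-2}.
\]
Lemma~\ref{LemMatrix}~(iii) gives $|R_{jl}|\leq C_Nk^2\rho_*^{-5}\langle j-l\rangle^{-N}$, and hence $|V_{jl}|\leq C_Nm^{-1}\langle j-l\rangle^{-N}$, for every $N$. It follows that $\beta=\cO(m^{-3})$ and $V_{m,-m}=\cO(m^{-3})$. The same lemma and \eqref{bm} give $V_{jj}=v_0w(\xi_m/k)+\cO(m^{-2})$ for $j=\pm m$. So $\varepsilon_{m,k}=\cO(m^{-2})$ by \eqref{DefEps}, and the claim follows from \eqref{LargeIndex}.
\end{proof}

\end{document}
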